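\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}

\begin{document}

\title{Fr\'echet Means and the Octahedron Comparison\\ in CAT(0)-Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every CAT(0)-space satisfies the octahedron comparison, answering a question of Lebedeva and Petrunin. More precisely, any three pairs of points of such a space can be placed in $\R^3$ so that the distance within each pair is preserved and none of the other twelve distances increases. The proof adjoins a weighted Fr\'echet mean to the six points. We then show that, near any Euclidean configuration of six points with no four coplanar, this comparison characterises the metrics that embed in CAT(0)-spaces.
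\end{abstract}

\section{Introduction}

Gromov asked for a description of the finite metric spaces that embed isometrically in CAT(0)-spaces (cf. \cite{MG}). For four points the answer is given by the weighted quadruple inequalities (cf. \cite{MG} and \cite{KS}). Toyoda \cite{TT1} proved that the same inequalities suffice for five points, and a second proof was given in \cite{LP1}. For six points they do not suffice, by an example of Lebedeva recorded in \cite{AKP}. Further necessary conditions have been found in \cite{AKP}, \cite{ANN} and \cite{TT2}.

The candidate put forward by Lebedeva and Petrunin for the six-point condition is the \emph{octahedron comparison}, one of the graph comparisons introduced in \cite{LPZ}. A metric space satisfies it if, however six of its points are labelled by the vertices of an octahedron, there are six points in a Euclidean space for which the twelve edges are no longer and the three diagonals are no shorter. They asked in \cite{LP1} whether this holds in every CAT(0)-space and, if so, whether it characterises the six-point subsets of such spaces. The closest earlier results known to us are their proof of the comparison for products of trees in \cite{LP2}, and the particular family of six-point inequalities established for all CAT(0)-spaces in \cite{TT2}. This paper answers the first question in full, and the second near Euclidean configurations in general position.

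One step uses a condition that also appears in the approach taken by Barden and Le \cite{BL} to Fr\'echet means in orthant spaces. At a singular point, the Euclidean equation for the mean is replaced by a one-sided condition on the logarithm map in each tangent direction. We apply this condition to measures carried by the six given points, with weights chosen to suit the inequality to be proved. The resulting estimate is a form of the variance inequality of \cite{KS}, which has been used to produce metric inequalities in \cite{ANN}. What is new here is the choice of weights: once the corresponding mean is adjoined, the essential six-point inequalities split into three four-point inequalities.

In Section 2 we encode quadratic inequalities by stress matrices. Section 3 describes the effect on a stress of adjoining a Fr\'echet mean, and Section 4 uses this to treat stresses of rank two. In Section 5 we deal with the remaining stresses and deduce, in Theorem \ref{thm2}, the octahedron comparison in a stronger form in which the diagonals are preserved exactly. The local converse is Theorem \ref{thm3} of Section 6.

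No assumption of smoothness, finite dimension or local compactness is made, so that the results apply equally to Hadamard manifolds, Euclidean buildings and orthant spaces. We do not decide whether the converse holds for all six-point metrics.

\section{Stresses}

Throughout, $V$ is a finite set and $(X,d)$ is a CAT(0)-space, which we may take to be complete. Our reference for such spaces is \cite{BH}. The following terminology is adapted from the theory of tensegrities (cf. \cite{RC}).

\begin{definition}
A stress on $V$ is a symmetric positive semi-definite matrix $Q=(q_{uv})_{u,v\in V}$ with zero row sums. A pair $uv$ of distinct vertices is a strut if $q_{uv}>0$, a cable if $q_{uv}<0$ and a gap if $q_{uv}=0$. Vertices joined by a strut or a cable are neighbours, and the degree of a vertex is its number of neighbours. For $f:V\to X$, write
\[Q[f]=-\sum_{\{u,v\}}q_{uv}\,d(f(u),f(v))^2,\]
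the sum being over unordered pairs. The stress is valid if $Q[f]\geqslant0$ for every map $f$ of $V$ into every {\rm CAT(0)}-space.
\end{definition}

For real-valued $f$ we have $Q[f]=f^\top Qf$, so that $Q[f]\geqslant0$ for all maps into Euclidean spaces. The valid stresses form a closed convex cone. A stress of rank $r$ is the Gram matrix of vectors $p_v\in\R^r$ with sum zero, which we call its \emph{Gram vectors}.

\begin{definition}
A vector $\xi\in\R^V$ with sum zero is elementary if it has at most two positive and at most two negative entries.
\end{definition}

A vector with sum zero is elementary if it has at most three non-zero entries, or exactly four whose product is positive. In these terms, the weighted quadruple inequalities read as follows.

\begin{lemma}\label{lem1}
If $\xi$ is elementary, then $\xi\xi^\top$ is valid.
\end{lemma}

\begin{proof}
After scaling, and allowing zero weights, $\xi$ assigns $1-s$ and $s$ to points $x$ and $x'$, and $-(1-t)$ and $-t$ to points $y$ and $y'$, where $s,t\in[0,1]$. The point $m$ at parameter $s$ on the geodesic from $x$ to $x'$ satisfies
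\[d(m,z)^2\leqslant(1-s)\,d(x,z)^2+s\,d(x',z)^2-s(1-s)\,d(x,x')^2\]
for all $z$. Take $z$ to be the point at parameter $t$ on the geodesic from $y$ to $y'$, and bound $d(x,z)^2$ and $d(x',z)^2$ in the same way. This gives $0\leqslant d(m,z)^2\leqslant\xi\xi^\top[f]$.
\end{proof}

Write $R_u$ for the $u$th column of $Q$. If $u$ has positive degree, then $q_{uu}>0$ and
\[Q=\frac{R_uR_u^\top}{q_{uu}}+Q/u,\qquad\hbox{where }(Q/u)_{vw}=q_{vw}-\frac{q_{uv}q_{uw}}{q_{uu}}.\]
The Schur complement $Q/u$ is a stress on $V\setminus\{u\}$, of rank one less than that of $Q$. Inspection of the signs in $R_u$, together with Lemma \ref{lem1}, gives the following.

\begin{lemma}\label{lem2}
Suppose that $u$ has degree one or two, or that it has degree three and lies on exactly one strut. Then $R_u$ is elementary. In particular, if $Q$ is not valid, neither is $Q/u$.
\end{lemma}

The size of a stress will be measured as follows.

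\begin{definition}
The weight of a stress is $\sum_{v\in V}\max\{1,\sigma_v\}$, where $\sigma_v$ is the number of struts containing $v$.
\end{definition}

Thus, a stress on six vertices has weight six precisely when its struts are disjoint.

\begin{example}\label{ex1}
The \emph{tripod} is the union of three half-lines with a common end point. Let $\xi=(1,1,1,-3)$, and let $f$ send the first three vertices to the points at unit distance along the three half-lines and the fourth to the centre. Then $\xi\xi^\top[f]=9-12<0$. So a stress of weight seven need not be valid.
\end{example}

\section{The logarithm map and Fr\'echet means}

For $x^*,x\in X$, let $\log_{x^*}(x)$ be the vector, in the tangent cone at $x^*$, that has length $d(x^*,x)$ and points along the geodesic to $x$. Let $\ll w_1,w_2\gg$ be the product of the lengths of two tangent vectors with the cosine of the Alexandrov angle between them. Since that angle is at most the comparison angle,
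\begin{equation}\label{eq1}
d(x,y)^2\geqslant d(x^*,x)^2+d(x^*,y)^2-2\ll\log_{x^*}(x),\log_{x^*}(y)\gg.
\end{equation}

Given points $x_v\in X$ and numbers $\eta_v\geqslant0$, not all zero, the function $\sum_v\eta_v\,d(\,\cdot\,,x_v)^2$ has a unique minimiser $x^*$, their Fr\'echet mean (cf. \cite{KS}). Its one-sided derivative along any geodesic leaving $x^*$ is non-negative. By the first variation formula (cf. \cite{BH}, Chapter II.3), this says that
\begin{equation}\label{eq2}
\sum_{v\in V}\eta_v\ll\log_{x^*}(y),\log_{x^*}(x_v)\gg\;\leqslant0\qquad\hbox{for all }y\in X,
\end{equation}
which is the criterion underlying Section 6 of \cite{BL}. We use it to enlarge a stress by one vertex.

\begin{definition}
Let $Q$ be a stress on $V$ and let $\eta_v\geqslant0$, $v\in V$, have sum $h>0$. Adjoin a vertex $o$, put $\eta_o=-h$ and extend $Q$ by zero. The lift of $Q$ by $\eta$ is the stress $Q+\eta\eta^\top$ on $V\cup\{o\}$.
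\end{definition}

The Gram vectors of the lift are $(p_v,\eta_v)$, for $v\in V$, and $(0,-h)$.

\begin{proposition}\label{prop1}
If some lift of $Q$ is valid, then so is $Q$.
\end{proposition}

\begin{proof}
Given $f:V\to X$, write $x_v=f(v)$ and extend $f$ by sending $o$ to the Fr\'echet mean $x^*$ of the $x_v$ with weights $\eta_v$. Multiply \eqref{eq1}, for $x_u$ and $x_v$, by $\eta_u\eta_v/2$ and sum over all $u,v\in V$. By \eqref{eq2} with $y=x_u$, the inner product terms make a non-negative contribution. Hence,
\[\sum_{\{u,v\}\subseteq V}\eta_u\eta_v\,d(x_u,x_v)^2\geqslant h\sum_{v\in V}\eta_v\,d(x^*,x_v)^2.\]
That is, $\eta\eta^\top[f]\leqslant0$, so that $Q[f]\geqslant(Q+\eta\eta^\top)[f]\geqslant0$.
\end{proof}

\section{Stresses of rank two}

We first treat the stresses for which four-point inequalities among the given points are not enough.

\begin{proposition}\label{prop2}
A stress of rank two on six vertices, whose struts are three disjoint pairs, is valid.
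\end{proposition}

\begin{proof}
The Gram vectors are non-zero vectors in the plane. The two belonging to a strut span a sector of angle less than $\pi/2$, and vectors in different sectors have non-positive inner product. Label the vertices $a_1,b_1,a_2,b_2,a_3,b_3$ in anti-clockwise order, with indices modulo three, so that the struts are the $a_ib_i$. The angle from $p_{b_i}$ to $p_{a_{i+1}}$ is then at least $\pi/2$.

We may assume that these three angles exceed $\pi/2$. Indeed, this is achieved by interpolating the arguments of $p_{a_i}$ and $p_{b_i}$ a short way towards $2\pi i/3$. As the vectors span the plane, a small change in their lengths then restores their sum to zero, and validity is preserved under limits.

The angle from $p_{a_i}$ to $p_{a_{i+1}}$ now lies strictly between $\pi/2$ and $\pi$. So there are unique $\lambda_1,\lambda_2,\lambda_3>0$ with
\[\langle p_{a_i},p_{a_j}\rangle=-\lambda_i\lambda_j\qquad\hbox{for }i\ne j.\]
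Since $p_{b_i}$ and $p_{a_{i-1}}$ lie in opposite closed half-planes bounded by the line through $p_{a_i}$, we may write $p_{b_i}=t_ip_{a_i}-s_ip_{a_{i-1}}$ with $s_i\geqslant0$. Then,
\[0>\langle p_{b_i},p_{a_{i+1}}\rangle=-\lambda_{i+1}(t_i\lambda_i-s_i\lambda_{i-1}).\]
Thus $t_i>0$, and the six numbers
\[\eta_{a_i}=\lambda_i,\qquad\eta_{b_i}=t_i\lambda_i-s_i\lambda_{i-1}\]
are positive. Let $\tilde p_v\in\R^3$ be the Gram vectors of the lift of $Q$ by $\eta$. By construction, the three $\tilde p_{a_i}$ are mutually orthogonal and $\tilde p_{b_i}=t_i\tilde p_{a_i}-s_i\tilde p_{a_{i-1}}$. Expansion in this orthogonal basis gives
\[Q+\eta\eta^\top=\sum_{i=1}^3\xi_i\xi_i^\top,\qquad\hbox{where }\xi_i(v)=\frac{\langle\tilde p_v,\tilde p_{a_i}\rangle}{\|\tilde p_{a_i}\|}.\]
The vector $\xi_i$ has sum zero. It is positive at $a_i$ and $b_i$, non-positive at $b_{i+1}$ and $o$, and zero elsewhere, so that it is elementary. The result follows from Lemma \ref{lem1} and Proposition \ref{prop1}.
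\end{proof}

\begin{example}\label{ex2}
Take $p_{a_i}$ and $p_{b_i}$ to be the unit vectors with arguments $2\pi i/3$ and $2\pi i/3+\pi/6$. This is the stress of the classical twisted prism tensegrity, and Proposition \ref{prop2} says that any six points of a CAT(0)-space satisfy
\[\sqrt3\sum_{i=1}^3d(a_i,b_i)^2\leqslant\sum_{i=1}^3\left\{d(a_i,a_{i+1})^2+d(b_i,b_{i+1})^2+\sqrt3\,d(a_i,b_{i+1})^2\right\}.\]
Equality holds for the configuration in $\R^3$ whose coordinate functions, with the constants, span the kernel of $Q$. No four of its points are coplanar, since no two of the $p_v$ are parallel. If one strut is lengthened slightly, the inequality fails while all four-point subsets remain Euclidean. By \cite{TT1}, all five-point subsets of the resulting space still embed in CAT(0)-spaces.
\end{example}

\section{The octahedron comparison}

We can now show that the weight in Example \ref{ex1} is the least for which validity can fail.

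\begin{theorem}\label{thm1}
Every stress of weight at most six is valid.
\end{theorem}

The bound on the rank with which the proof begins is the usual one for extreme points in semi-definite programming (cf. \cite{GP}).

\begin{proof}
Suppose not. Among the invalid stresses of weight at most six choose $Q$ with the least number $n$ of vertices and, subject to that, the greatest number $g$ of gaps. Consider the stresses on $V$ whose struts are all struts of $Q$ and whose cables are all cables of $Q$. They have weight at most six and form a closed convex cone containing no line. So $Q$ is a sum of generators of extreme rays of this cone. One of these is invalid, and has the same gaps as $Q$ by the choice of $g$. We may therefore assume that $Q$ itself generates an extreme ray.

Let $r$ be the rank of $Q$. The symmetric matrices $P$ whose range lies in that of $Q$ form a space of dimension $r(r+1)/2$. If such a $P$ vanishes on the gaps, then $Q\pm\epsilon P$ lie in the cone for small $\epsilon$, so that $P$ is a multiple of $Q$. Hence,
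\begin{equation}\label{eq3}
r(r+1)/2\leqslant g+1.
\end{equation}

We make three further reductions.

$(a)$ \emph{Every vertex has degree at least three.} A vertex of degree zero could be deleted. If $u$ has degree one or two, then $Q/u$ is invalid by Lemma \ref{lem2}. Since $u$ lies on at least one cable, $Q/u$ can have a new strut only if $u$ lies on a strut $uu'$ and a cable $uv$, and that new strut is $u'v$. In this case $\sigma_{u'}$ does not increase, $\sigma_v$ increases by at most one, and the contribution of $u$ to the weight disappears. So $Q/u$ has weight at most six, contrary to the choice of $n$. It follows that $n\geqslant4$ and that each vertex lies on at most $n-4$ gaps.

$(b)$ \emph{The rank is at least two.} If $Q=\xi\xi^\top$, then $\xi$ is not elementary and so has three entries of the same sign. These form a triangle of struts, and the weight is at least seven.

$(c)$ \emph{There are at least two struts.} Otherwise, choose a vertex $a$ lying on the strut, if there is one. For any $f$, the real function $\phi(v)=d(f(a),f(v))$ preserves the length of the strut and increases no distance. Hence $Q[f]\geqslant Q[\phi]\geqslant0$.

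By $(a)$, $(b)$ and \eqref{eq3}, either $n=5$ and $g=r=2$; or $n=6$ and $r=2$; or $n=6$, $r=3$ and $g\geqslant5$. When $n=6$ the struts are disjoint.

\vskip 6pt
\textit{Case $n=5$.} Number the vertices so that the gaps are $13$ and $24$. Choose coordinates with $p_1=(\alpha,0)$ and $p_3=(0,\beta)$, where $\alpha,\beta>0$, and write $p_2=(x,y)$ and $p_4=\kappa(-y,x)$. Then $q_{12}q_{34}=\alpha\beta\kappa x^2$ and $q_{14}q_{23}=-\alpha\beta\kappa y^2$, so that an odd number of $12,23,34,41$ are struts. The bound on the weight allows at most one vertex to lie on two struts. So exactly one of these four pairs, say $12$, is a strut. For the same reason $15$ and $25$ are not both struts, and by symmetry we assume that $15$ is a cable. Now,
\[Q=\frac{R_1R_1^\top}{q_{11}}+\frac{R_3R_3^\top}{q_{33}}=\frac{R_2R_2^\top}{q_{22}}+\frac{R_4R_4^\top}{q_{44}}.\]
If $35$ is a strut, then $R_1$ and $R_3$ are elementary. Otherwise, $p_4$ and $p_5$ both lie in the open negative quadrant, so that $45$ is a strut. The bound on the weight then makes $25$ a cable, and $R_2$ and $R_4$ are elementary. Either way $Q$ is valid, a contradiction.

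\vskip 6pt
\textit{Case $n=6$ and $r=2$.} By $(c)$ and Proposition \ref{prop2}, there are exactly two struts, $aa'$ and $bb'$. Call the other vertices $c$ and $c'$. The plane vectors $p_a,p_b,p_c,p_{c'}$ have pairwise non-positive inner products, and so point along the four half-axes of an orthogonal frame. The same is true with $a'$ in place of $a$, or with $b'$ in place of $b$. Hence $p_{a'}$ has the direction of $p_a$, and $p_{b'}$ that of $p_b$. Then $c$ lies on at least three gaps, contrary to $(a)$.

\vskip 6pt
From now on $n=6$, $r=3$ and $g\geqslant5$. Suppose that $uv$ is a gap and that each of $u$ and $v$ has degree three and lies on a strut. Then $R_u$ and $R_v$ are elementary, and
\begin{equation}\label{eq4}
Q=\frac{R_uR_u^\top}{q_{uu}}+\frac{R_vR_v^\top}{q_{vv}}+\zeta\zeta^\top
\end{equation}
for a vector $\zeta$ with sum zero that vanishes at $u$ and $v$. We have a contradiction whenever $\zeta$ is elementary.

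\vskip 6pt
\textit{Case of three struts.} Write $v'$ for the vertex joined to $v$ by a strut. The graph of gaps has six vertices, at least five edges and maximum degree at most two. So it contains a cycle of length three, four or five, or a path through all six vertices.

If it contains a triangle $t,u,v$, then $p_t,p_u,p_v$ are mutually orthogonal, so that $\zeta$ is a multiple of the elementary vector $R_t$. If it contains a cycle $t,u,v,w$, then \eqref{eq4} gives $\zeta_t\zeta_w=0$, so that $\zeta$ has at most three non-zero entries and is elementary.

Otherwise, it contains consecutive vertices $y,t,u,v,w,z$ that are distinct except that possibly $y=z$. By \eqref{eq4},
\[\zeta_y\zeta_t=-\frac{q_{vy}q_{vt}}{q_{vv}},\qquad\zeta_w\zeta_z=-\frac{q_{uw}q_{uz}}{q_{uu}},\qquad\zeta_t\zeta_w=q_{tw}.\]
The first two products are non-zero. The first is positive exactly when $v'\in\{y,t\}$, and the second exactly when $u'\in\{w,z\}$.

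Suppose that $y\ne z$. The first product is negative exactly when $v'=z$. This forces $t'=w$ and $u'=y$, so that the second is negative too. The converse holds by symmetry. Thus $\zeta_y\zeta_t\zeta_w\zeta_z>0$, and $\zeta$ is elementary.

If $y=z$, label the five-cycle so that $y'$ is the sixth vertex. Then $v'=t$ and $u'=w$. Both products are positive, so that $q_{tw}=\zeta_t\zeta_w>0$. This is impossible, as the only strut at $t$ is $tv$.

\vskip 6pt
\textit{Case of two struts.} Let these be $aa'$ and $bb'$, call their four vertices \emph{ends}, and let $c$ and $c'$ be the other vertices. We need two observations.

$(d)$ \emph{Each end is joined by a cable to another end.} If this fails for $a$, say, its neighbours are $a',c,c'$. Then $Q/a$ is invalid by Lemma \ref{lem2}. Its struts are among $a'c$, $a'c'$ and $bb'$, so that its weight is at most six, contrary to the choice of $n$.

$(e)$ \emph{No vertex of degree three lies on a triangle of cables.} Suppose that $u$ has neighbours $v,w,x$ and that $uvw$ is such a triangle. We apply the star--triangle transformation of electrical network theory. Choose $\eta_u,\eta_v,\eta_w>0$ with pairwise products $-q_{uv},-q_{uw},-q_{vw}$, and let $\eta$ vanish on the rest of $V$. The lift $\tilde Q$ is invalid by Proposition \ref{prop1}. In $\tilde Q$, the sides of the triangle are gaps, $o$ is joined by cables to $u,v,w$, and the only neighbours of $u$ are $o$ and $x$. So $\tilde Q/u$ is invalid, and its entry at $ox$ has the sign of $q_{ux}$. On renaming $o$ as $u$, it has the same struts and cables as $Q$, except that $vw$ has become a gap. This contradicts the choice of $g$.

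By $(d)$, we may assume that $ab$ and $a'b'$ are cables. Since $g\geqslant5$, there are at most six other cables. If $cc'$ were a gap, each of $c$ and $c'$ would be joined to exactly three ends. These would include $a$ and $b$, or $a'$ and $b'$, contrary to $(e)$. So $cc'$ is a cable, and one of $c,c'$ is joined to exactly two ends. By $(e)$ and $(a)$, the other is joined to exactly the other two ends, and neither of these two pairs of ends is a cable. Up to interchanging $c$ and $c'$, there are two possibilities.

In the first, $c$ is joined to $a,a'$ and $c'$ to $b,b'$. At least one of $a'b$ and $ab'$ is a gap, and by symmetry we assume that $a'b$ is. Then \eqref{eq4}, with $u=a'$ and $v=b$, gives
\[\zeta_a\zeta_{c'}=-\frac{q_{ba}q_{bc'}}{q_{bb}}<0,\qquad\zeta_{b'}\zeta_c=-\frac{q_{a'b'}q_{a'c}}{q_{a'a'}}<0,\]
so that $\zeta$ is elementary.

In the second, $c$ is joined to $a,b'$ and $c'$ to $a',b$, and both $ab'$ and $a'b$ are gaps. With the vertices in the order $a,a',b,b',c,c'$, we have the sign patterns
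\[\begin{array}{ll}
R_a:(+,+,-,0,-,0),\quad&R_{a'}:(+,+,0,-,0,-),\\
R_{b'}:(0,-,+,+,-,0),&R_{c'}:(0,-,-,0,-,+).
\end{array}\]
Adding suitable positive multiples of $R_{c'}$ to $R_a$ and to $R_{b'}$ gives vectors in the range of $Q$ with patterns
\[\xi_1:(+,0,-,0,-,+),\qquad\xi_2:(0,-,0,+,-,+).\]
In particular, the vectors in the range that vanish at $b$ and $b'$ form a line. For suitable $\kappa,\kappa'>0$, it contains $R_a-\kappa\xi_1$, which is positive at $a'$ and negative at $c'$, and $R_{a'}+\kappa'\xi_2$, which is positive at $a$ and negative at $c$. It is spanned by a vector $\xi_3$ with $(Q/b)/b'=\xi_3\xi_3^\top$, and
\[\xi_3(a)\,\xi_3(a')=q_{aa'}+\frac{q_{ab}\,q_{a'b'}\,q_{bb'}}{q_{bb}q_{b'b'}-q_{bb'}^2}>0.\]
This determines the pattern of $\xi_3$ up to sign. Using also the symmetry that interchanges $a,a',c$ with $b,b',c'$, we obtain vectors in the range with patterns
\[\xi_3:(+,+,0,0,-,-),\qquad\xi_4:(0,0,+,+,-,-).\]
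There are therefore $t_1,\ldots,t_4>0$ such that $P=Q-\sum_it_i\xi_i\xi_i^\top$ vanishes at $ab$, $a'b'$, $aa'$ and $bb'$, each of these entries involving just one $t_i$. It also vanishes at $ab'$ and $a'b$. Now, the patterns of the $\xi_i$ show that the restriction of the three-dimensional range of $Q$ to any three ends is onto $\R^3$, and so is injective. The columns of $P$ lie in that range. Those indexed by ends vanish at three ends, and so are zero. By symmetry of $P$, the other two columns vanish at all the ends, and are zero too. Thus $Q=\sum_it_i\xi_i\xi_i^\top$ is valid by Lemma \ref{lem1}, and this final contradiction completes the proof.
\end{proof}

We pass from stresses to configurations by convex duality, as in \cite{LPZ}. For the rest of the paper $|V|=6$, and an \emph{array} is a family $D=(D_{uv})$ of real numbers indexed by the fifteen pairs in $V$, with $D_{uu}=0$. The arrays of squared distances of Euclidean configurations form a closed convex cone $\E$. Each linear functional on arrays has the form $Q[D]=-\sum_{\{u,v\}}q_{uv}D_{uv}$ for a unique symmetric $Q$ with zero row sums, and it is non-negative on $\E$ exactly when $Q$ is a stress.

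\begin{theorem}\label{thm2}
Let $x_v$, $v\in V$, be six points of a {\rm CAT(0)}-space and let $M$ be a partition of $V$ into three pairs. Then there are points $y_v\in\R^3$ such that
\[\|y_u-y_v\|\leqslant d(x_u,x_v)\qquad\hbox{for all }u,v\in V,\]
with equality for the three pairs in $M$. In particular, every {\rm CAT(0)}-space satisfies the octahedron comparison.
\end{theorem}

No seventh point can be added, even one that belongs to no pair. To see this, take the three pairs formed by the outer points of Example \ref{ex1}, together with the centre.

\begin{proof}
Consider the convex cone of arrays $G+S$, where $G\in\E$ and where $S\geqslant0$ vanishes on $M$. It is closed, since both summands have non-negative entries and so are bounded when their sum is. Suppose that it does not contain the array $D_{uv}=d(x_u,x_v)^2$. Then some functional $Q$ is non-negative on the cone and negative at $D$. This $Q$ is a stress with all its struts in $M$, contrary to Theorem \ref{thm1}. So $D=G+S$, and a configuration realising $G$ has the required distances. Its orthogonal projection onto the span of the three vectors $y_u-y_v$, $uv\in M$, retains these properties and has dimension at most three.
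\end{proof}

\section{Characterisation near Euclidean configurations}

Fix six points $x_v$, $v\in V$, of a Euclidean space, no four of which are coplanar, and let $D^0$ be their array of squared distances. All nearby metrics have Euclidean four-point subsets, but Example \ref{ex2} shows that they need not embed in a CAT(0)-space. We shall see that the octahedron comparison is the only obstruction.

Let $\T$ be the set of arrays of squared distances of six points in a finite product of tripods, with the usual $\ell^2$ product metric. It is a convex cone containing $\E$.

\begin{definition}
A pair $uv$ is separable if some hyperplane strictly separates $x_u$ and $x_v$ from the other four points.
\end{definition}

\begin{lemma}\label{lem3}
If $G\in\E$ is sufficiently close to $D^0$, and if $S\geqslant0$ is sufficiently small and is supported on separable pairs, then $G+S\in\T$.
\end{lemma}

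\begin{proof}
By continuity of the square root of a Gram matrix, $G$ is realised by points $y_v$ close to the $x_v$, after enlarging the ambient space. So there is $c>0$, independent of $G$, such that for each separable $uv$ some hyperplane $H$ separates $y_u,y_v$ from the other points and has distances $h_u,h_v\geqslant c$ from them. The product of $H$ with the tripod consists of three half-spaces bounded by $H$. Place the other four points in the first, $y_u$ in the second and $y_v$ in the third, keeping their projections to $H$ and their distances from it. This increases $G_{uv}$ by $4h_uh_v$ and changes no other entry. By convexity, $G+S\in\T$ whenever the entries of $S$ have sum at most $4c^2$.
\end{proof}

The next result identifies the stresses that can obstruct these deformations. Its proof uses the Gale diagram of the configuration.

\begin{lemma}\label{lem4}
Let $Q\ne0$ be a stress with $Q[D^0]=0$ and with no separable strut. Then $Q$ has rank two, no two of its Gram vectors are parallel, its struts are three disjoint pairs, and all other pairs are separable.
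\end{lemma}

\begin{proof}
Let $N$ be the space of affine dependencies of the $x_v$, that is, of $\xi$ with $\sum\xi_v=0$ and $\sum\xi_vx_v=0$. Every non-zero $\xi\in N$ has at least five non-zero entries, so that $\dim N\leqslant2$. The equation $Q[D^0]=0$ says that the range of $Q$ lies in $N$. If $uv$ is not separable, the segment $x_ux_v$ meets the convex hull of the other points, so that some non-zero $\xi\in N$ is non-positive outside $\{u,v\}$.

If $\dim N=1$, then $Q=\xi\xi^\top$, where we may assume that $\xi$ has at least three positive entries. Neither $\xi$ nor $-\xi$ is non-positive outside two of these, which therefore form a separable strut. Hence $\dim N=2$.

Let $p_v$, in the plane dual to $N$, be evaluation at $v$. These vectors are pairwise linearly independent, and $q_{uv}=B(p_u,p_v)$ for a positive semi-definite form $B$. If a pair is not separable, the other four vectors lie in a closed half-plane. Whenever four of the vectors lie in a closed half-plane, they span an angle less than $\pi$; write $w_1,\ldots,w_4$ for their indices in angular order. The middle two vectors are positive combinations of the outer two. So a $\xi\in N$ that is non-positive outside $\{w_2,w_3\}$ is non-positive everywhere, and is zero. Thus $w_2w_3$ is separable, and is not a strut.

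Suppose that $Q=\xi\xi^\top$. If four entries of $\xi$ are non-negative, or four are non-positive, the middle two of these form a strut, which we have just excluded. Otherwise, three entries are positive and three negative. Removing a strut with positive entries leaves $w_1,\ldots,w_4$ with just one positive entry, which must be at $w_1$ or $w_4$. Then $w_2w_3$ is again a strut. So $Q$ has rank two, and we measure angles using $B$.

Among six plane vectors some two make an acute angle, so that there is a strut. For the remaining four, the angle between $p_{w_2}$ and $p_{w_3}$ is at least $\pi/2$ and that between $p_{w_1}$ and $p_{w_4}$ is less than $\pi$. Hence the struts among these four are exactly $w_1w_2$ and $w_3w_4$. Applying the same argument to each of these two struts shows that there are only three struts in all. Finally, if any other pair were not separable, the remaining four vectors would include one from each strut and would span an angle less than $\pi$. That is impossible for three vectors with pairwise non-positive inner products.
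\end{proof}

\begin{theorem}\label{thm3}
For every metric on $V$ sufficiently close to that of the points $x_v$, the following are equivalent:
\begin{enumerate}
\item[$(i)$] it satisfies the octahedron comparison;
\item[$(ii)$] it embeds isometrically in a {\rm CAT(0)}-space;
\item[$(iii)$] it embeds isometrically in a finite product of tripods.
\end{enumerate}
\end{theorem}

\begin{proof}
Products of tripods are CAT(0) so, by Theorem \ref{thm2}, we need only show that $(i)$ implies $(iii)$. Let $\mathcal D$ be the convex cone of arrays $G+S$, where $G\in\E$ and $S\geqslant0$ is supported on separable pairs.

Suppose first that $\mathcal D$ contains a closed ball about $D^0$. An array close to $D^0$ has the form $(1-t)D^0+t(G+S)$, with $t\geqslant0$ small and $G+S$ in that ball. As $G$ and $S$ are then bounded, Lemma \ref{lem3} shows that the array lies in $\T$.

Otherwise, a functional supporting $\mathcal D$ at $D^0$ is a stress $Q^0$ satisfying the hypotheses of Lemma \ref{lem4}. Its struts form a partition $M$, and the separable pairs are exactly those outside $M$. Let $\mathcal K$ be the cone of arrays $G+S-S'$, where $G\in\E$, $S\geqslant0$ vanishes on $M$ and $S'\geqslant0$ vanishes outside $M$. It contains the array of every metric satisfying $(i)$. A bound on $G+S-S'$ bounds $G$ and $S$ outside $M$, and then bounds all three summands by the triangle inequality. In particular, $\mathcal K$ is closed.

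Assume, for a contradiction, that there are $D^k\in\mathcal K\setminus\T$ with $D^k\to D^0$. Let $J\in\E$ be the array of a unit regular simplex, and let $t_k\geqslant0$ be the largest number with $D^k-t_kJ\in\mathcal K$. Since $Q^0$ is non-negative on $\mathcal K$ and $Q^0[J]=\frac12\,{\rm tr}\,Q^0>0$, we have $t_k\leqslant Q^0[D^k]/Q^0[J]\to0$. Also $D^k-t_kJ\notin\T$, as $\T$ is a convex cone containing $J$. So we may assume that $D^k$ lies on the boundary of $\mathcal K$. There is then a stress $Q^k$ of trace one, non-negative on the pairs in $M$ and non-positive on the other pairs, with $Q^k[D^k]=0$. Writing $D^k=G^k+S^k-S'^k$ as above, the three non-negative terms $Q^k[G^k]$, $Q^k[S^k]$ and $-Q^k[S'^k]$ all vanish.

Pass to a subsequence along which $Q^k$, $G^k$ and $S^k$ converge to $Q$, $G$ and $S$. Lemma \ref{lem4} applies to $Q$, so that all pairs in $M$ are struts of $Q$, and of $Q^k$ for large $k$. Thus $S'^k=0$ for large $k$, and $D^0=G+S$ with $Q[G]=Q[S]=0$.

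It remains to show that $S=0$. Let $p_v\in\R^2$ be the Gram vectors of $Q$. As no two are parallel, the gaps of $Q$ are disjoint, and $S$ is supported on them. Every $\xi$ in the range of $Q$ is an affine dependency of the configurations realising $D^0$ and $G$, so that $\sum_v\xi_vD^0_{uv}$ and $\sum_v\xi_vG_{uv}$ are independent of $u$. Consequently, so is the vector $\sum_vS_{uv}p_v$. If $S_{uv}>0$ for some pair, this gives $S_{uv}p_v=S_{uv}p_u$, which is false. Hence $S^k\to0$ and $G^k\to D^0$. By Lemma \ref{lem3}, $D^k\in\T$ for large $k$, the required contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKP} S. Alexander, V. Kapovitch and A. Petrunin. Alexandrov meets Kirszbraun. In \textit{Proceedings of the G\"okova Geometry-Topology Conference 2010}, 88--109, 2011.

\bibitem{ANN} A. Andoni, A. Naor and O. Neiman. Snowflake universality of Wasserstein spaces. \textit{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{51}, 657--700, 2018.

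\bibitem{BL} D. Barden and H. Le. The logarithm map, its limits and Fr\'echet means in orthant spaces. \textit{Proc. London Math. Soc.} \textbf{117}, 751--789, 2018.

\bibitem{BH} M.R. Bridson and A. Haefliger. \textit{Metric Spaces of Non-positive Curvature}. Springer, 1999.

\bibitem{RC} R. Connelly. Rigidity and energy. \textit{Invent. Math.} \textbf{66}, 11--33, 1982.

\bibitem{MG} M. Gromov. CAT($\kappa$)-spaces: construction and concentration. \textit{J. Math. Sci.} \textbf{119}, 178--200, 2004.

\bibitem{LP1} N. Lebedeva and A. Petrunin. 5-point CAT(0) spaces after Tetsu Toyoda. \textit{Anal. Geom. Metr. Spaces} \textbf{9}, 160--166, 2021.

\bibitem{LP2} N. Lebedeva and A. Petrunin. Trees meet octahedron comparison. arXiv preprint, 2022.

\bibitem{LPZ} N. Lebedeva, A. Petrunin and V. Zolotov. Bipolar comparison. \textit{Geom. Funct. Anal.} \textbf{29}, 258--282, 2019.

\bibitem{GP} G. Pataki. On the rank of extreme matrices in semidefinite programs and the multiplicity of optimal eigenvalues. \textit{Math. Oper. Res.} \textbf{23}, 339--358, 1998.

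\bibitem{KS} K.-T. Sturm. Probability measures on metric spaces of nonpositive curvature. \textit{Contemp. Math.} \textbf{338}, 357--390, 2003.

\bibitem{TT1} T. Toyoda. An intrinsic characterization of five points in a CAT(0) space. \textit{Anal. Geom. Metr. Spaces} \textbf{8}, 114--165, 2020.

\bibitem{TT2} T. Toyoda. Inequalities on six points in a CAT(0) space. arXiv preprint, 2024.

\end{thebibliography}

\end{document}
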